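\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Com}{Com}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\huge Kemeny's constant without reversibility}\\[8pt]
{\Large Sharp diameter and Nordhaus--Gaddum bounds for digraphs}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kemeny's constant $\K$ is the mean time that a random walk needs to reach a target drawn from its stationary distribution. Li, Sun and Yang recently proved that $\K(G)=O(n)$ for graphs of order $n$ and diameter two, and that $\min\{\K(G),\K(\overline G)\}=O(n)$ for all graphs. We prove both statements for arbitrary directed graphs, with the best possible leading constants. Every digraph $D$ of diameter two satisfies $\K(D)\le 2n$. If $D^*$ is obtained from $D$ by complementing and then reversing all arcs, then
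\[
\min\{\K(D),\K(D^*)\}\le(2+o(1))n
\]
for every digraph, even with arc weights in $[0,1]$. Over unweighted pairs in which both digraphs are strongly connected, the largest value of this minimum is
\[
n+(1+o(1))\frac{n\log\log n}{\log n}.
\]
Every tournament satisfies $\K(D)\le 3(n-1)/2$, which is sharp up to an additive constant. The Nordhaus--Gaddum bounds come from a structure theorem for the pair $D,D^*$. For an undirected graph it shows that, in the graph or in its complement, all resistance distances outside a set of fewer than $k$ vertices equal $(1+O(1/k))(1/d(u)+1/d(v))$.
\end{abstract}

\section{Introduction}

Consider an irreducible Markov chain on $n$ states, with stationary distribution $\pi$ and eigenvalues $1=\theta_1,\theta_2,\dots,\theta_n$. Its \textit{Kemeny constant}~\cite{KS} is
\begin{equation}\label{eq:def}
\K=\sum_y\pi_y\,E_xT_y=\sum_{i=2}^n\frac1{1-\theta_i},
\end{equation}
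where $T_y$ is the hitting time of $y$ and the starting state $x$ is arbitrary. The second expression defines $\K$ for every finite chain, with $\K=\infty$ when $1$ is a multiple eigenvalue. We write $\K(D)$ for the Kemeny constant of the random walk on a graph or digraph $D$. It is always at least $(n-1)/2$, and a basic question is which combinatorial properties keep it linear in $n$.

Kim et al.~\cite{Kim} conjectured two answers for undirected graphs, and Li, Sun and Yang~\cite{LSY} proved both. They obtained
\begin{equation}\label{eq:LSY}
\K(G)\le(3+\sqrt5)(n-1)\qquad\text{and}\qquad
\min\{\K(G),\K(\overline G)\}<(8+2\sqrt5)n,
\end{equation}
the first for graphs of diameter two and the second for all graphs. They also asked for the best leading constant in the second bound.

There are parallel Nordhaus--Gaddum theorems for eigenvalues. Afshari et al.~\cite{AAMM} showed that $G$ or $\overline G$ has algebraic connectivity at least $2/5$, and Einollahzadeh and Karkhaneei~\cite{EK} showed that the two algebraic connectivities sum to at least $1$. Kim and Madras~\cite{KM} proved that one of the two random walks has spectral gap $\Omega(1/n)$; sharp forms have just appeared in~\cite{Gap1,Gap2}.

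All of these results concern reversible walks. The proof of \eqref{eq:LSY} uses Dirichlet energy, Rayleigh monotonicity and eigenvalue interlacing, together with the fact that $\pi$ is proportional to the degree. These tools do not carry over to general digraphs, where two stationary probabilities can differ by a factor of order $(n-1)!$~\cite{ACP}. Hitting times have been estimated for Eulerian digraphs, where $\pi$ is explicit~\cite{BPS}, and for random digraphs~\cite{vBK}. Barrett et al.~\cite{BCEHK} studied a directed Laplacian spread, defined through the numerical range rather than the walk.

We show that neither statement in \eqref{eq:LSY} depends on reversibility. First, every digraph of diameter two satisfies
\[
\K(D)\le 2n
\]
(Theorem~\ref{thm:diam}). To extend the second statement, one must choose the right partner for $D$. The ordinary complement fails: if $D$ has two vertices of out-degree $0$ and two of out-degree $n-1$, then both $D$ and its complement have $\K=\infty$. We use the \textit{dual} $D^*$, in which $x\to y$ is an arc exactly when $x\neq y$ and $y\to x$ is not an arc of $D$. The dual of a graph is its complement, and the dual of a tournament is the tournament itself. Our main result is that every digraph of sufficiently large order satisfies
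\[
\min\{\K(D),\K(D^*)\}<2n
\]
(Theorem~\ref{thm:min}). The bound $(2+o(1))n$ holds for arbitrary arc weights in $[0,1]$. The constant $2$ is optimal in both theorems, already for undirected graphs. If $D$ and $D^*$ are unweighted and strongly connected, the constant drops to $1$, and we determine the second-order term (Theorem~\ref{thm:strong}):
\[
\max_D\,\min\{\K(D),\K(D^*)\}=n+(1+o(1))\frac{n\log\log n}{\log n}.
\]
In particular, all strongly connected tournaments have $\K\le(1+o(1))n$. For arbitrary tournaments the optimal constant is $3/2$ (Theorem~\ref{thm:tour}).

The Nordhaus--Gaddum bounds rest on a structure theorem (Theorem~\ref{thm:structure}), which also gives pointwise information. For every graph $G$ and every $1\le k\le n$, some $H\in\{G,\overline G\}$ satisfies
\[
r_H(u,v)=\bigl(1+O(1/k)\bigr)\left(\frac1{d_H(u)}+\frac1{d_H(v)}\right)
\]
for all distinct $u,v$ outside a set of fewer than $k$ vertices, where $r_H$ is the resistance distance (Corollary~\ref{cor:res}). Approximations of this form are known under spectral-gap assumptions and for random graphs~\cite{Lovasz,LRH}. Here nothing is assumed about $G$.

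Section~2 fixes notation and introduces cores, which take the place of energy estimates. Section~3 converts a core into bounds on Kemeny's constant and commute times. Section~4 treats diameter two. Section~5 contains the structure theorem and the Nordhaus--Gaddum bounds, and Section~6 lists some remaining questions.

\section{Preliminaries}

A \textit{weighted digraph} $D$ on a set $V$ of $n\ge2$ vertices is given by a matrix $A=(a(x,y))$ with entries in $[0,1]$ and zero diagonal. It is a \textit{digraph} if all entries are $0$ or $1$; then $N(x)$ is the set of out-neighbors of $x$. Graphs are the digraphs with symmetric $A$. We write $a(X,Y)=\sum_{x\in X,y\in Y}a(x,y)$, and $d(x)=a(x,V)$ is the out-degree. The dual $D^*$ has matrix
\[
A^*=J-I-A^{\top},
\]
where $J$ is the all-ones matrix. Thus $D^{**}=D$. Stars mark quantities belonging to $D^*$, and subscripts name the digraph when necessary.

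The Laplacian of $D$ is $L=\diag(d)-A$, so that
\[
(Lf)(x)=\sum_y a(x,y)\bigl(f(x)-f(y)\bigr).
\]
The random walk has transition probabilities $P(x,y)=a(x,y)/d(x)$, and it stays forever at a vertex of out-degree $0$. Every finite Markov chain with zero diagonal arises in this way.

Let $T_W$ be the first time $j\ge0$ at which the walk is in $W$. We put
\[
\Com(x,y)=E_xT_y+E_yT_x,\qquad t(S)=\max_xE_xT_{V\setminus S}.
\]
Functions are column vectors, measures are row vectors, and $\ip{\mu}{f}=\sum_x\mu(x)f(x)$. The indicator of a vertex $y$ is $e_y$. Positive and negative parts are denoted by subscripts $\pm$, and logarithms are natural. We use the following standard facts~\cite{AF,Hunter}.

\begin{proposition}\label{prop:standard}
Suppose that $1$ is a simple eigenvalue of $P$. Then $\K(D)=\tr\,(I-P)^{\#}$, where the group inverse satisfies $(I-P)(I-P)^{\#}=I-\one\pi$ and $\pi(I-P)^{\#}=0$. If $D$ is strongly connected, then the following also hold.
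\begin{itemize}
\item[(i)] The function $h(x)=E_xT_y$ satisfies $(I-P)h=\one-e_y/\pi_y$.
\item[(ii)] For $x\ne y$, the expected number of visits to $y$ before $T_x$ by the walk started at $y$ is $\pi_y\Com(x,y)$. The visit at time $0$ is counted.
\item[(iii)] If $D$ is a graph with $m$ edges, then $\pi_y=d(y)/(2m)$ and $\Com(x,y)=2m\,r_D(x,y)$.
\end{itemize}
\end{proposition}

Our examples are estimated with the identity
\begin{equation}\label{eq:expand}
\frac1{1-\theta}=1+\theta+\frac{\theta^2}{1-\theta}.
\end{equation}

For $f:V\to\mathbb R$ and nonempty $W\subseteq V$, let $\osc_Wf=\max_Wf-\min_Wf$, and let $\osc f=\osc_Vf$.

\begin{definition}
Let $\lambda>0$. A nonempty set $W\subseteq V$ is a \emph{$\lambda$-core} of $D$ if
\[
\lambda\osc f\le\osc_W(Lf)
\]
for every $f:V\to\mathbb R$ that attains both its maximum and its minimum in $W$.
\end{definition}

For $W=V$, this is a bound on the ergodicity coefficient of the group inverse of $L$. That coefficient was introduced, for $I-P$, by Seneta in the perturbation theory of Markov chains; see~\cite{KNS}. The simplest source of cores is the following version of Doeblin's argument.

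\begin{lemma}\label{lem:doeblin}
Let $U,W\subseteq V$ be nonempty, and suppose that $a^*(U,x)\le\eta<|U|/2$ for all $x\in W$. Then $W$ is a $(|U|-2\eta)$-core of $D$.
\end{lemma}

\begin{proof}
Let $f$ attain its maximum at $x\in W$ and its minimum at $x'\in W$. For $z\in U$, put $s(z)=\min\{1-a^*(z,x),1-a^*(z,x')\}$. Then $\sum_{z\in U}s(z)\ge|U|-2\eta$. Since $a(x,z)=1-a^*(z,x)$ for $z\ne x$, and likewise for $x'$,
\[
Lf(x)\ge\sum_{z\in U}s(z)\bigl(f(x)-f(z)\bigr),\qquad
-Lf(x')\ge\sum_{z\in U}s(z)\bigl(f(z)-f(x')\bigr).
\]
Adding these inequalities proves the lemma.
\end{proof}

\section{From cores to Kemeny's constant}

The next lemma bounds $\K(D)$ without any knowledge of the stationary distribution. Note that a single vertex is a $\lambda$-core for every $\lambda$.

\begin{lemma}\label{lem:core}
Let $W$ be a $\lambda$-core of a weighted digraph $D$. Suppose that $W$ can be reached from every vertex, and let $S=V\setminus W$.
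\begin{itemize}
\item[(a)] We have
\[
\K(D)\le n-1+\frac n\lambda+\Bigl(1+\frac1\lambda\Bigr)|S|\,t(S).
\]
\item[(b)] If $W=\{z\}$, then $\K(D)\le\sum_{y\ne z}E_y[\text{number of visits to $y$ before $T_z$}]$.
\item[(c)] If $D$ is strongly connected, then all distinct $u,v$ outside some set of at most $2|S|$ vertices satisfy
\[
\left|\frac{\Com(u,v)}{1/\pi_u+1/\pi_v}-1\right|\le\frac2\lambda.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $(I-P)g=0$ on $S$, then each value of $g$ is an average of its values on $W$, so $g$ attains its extremes in $W$. In particular, the core inequality shows that $Pg=g$ only for constant $g$. Hence the walk has a unique closed class and $1$ is a simple eigenvalue. The closed class meets $W$, so $\pi(W)>0$.

Let $\hat A$ be $A$ with a loop of weight $1$ added at each vertex of out-degree $0$, and let $\hat d$ be its vector of row sums. Then $L=\diag(\hat d)-\hat A=\diag(\hat d)(I-P)$. Put $w=\kappa\one_W/\hat d$, with $\kappa$ chosen so that $\pi w=1$, and let $f_y=(I-P)^{\#}(e_y-\pi_yw)$. Proposition~\ref{prop:standard} gives
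\begin{equation}\label{eq:fy}
Lf_y=\hat d(y)e_y-\kappa\pi_y\one_W,\qquad
\K(D)=\sum_y\bigl(f_y(y)-\pi f_y\bigr).
\end{equation}

Let $\phi_y(x)$ be the expected number of visits to $y$ at times $0,1,\dots,T_W$ by the walk started at $x$. Then $\phi_y=e_y$ on $W$ and $(I-P)\phi_y=e_y$ on $S$. Therefore $g_y=f_y-\phi_y$ satisfies
\[
(I-P)g_y=0\ \text{ on }S,\qquad Lg_y=\hat A\phi_y-\kappa\pi_y\ \text{ on }W.
\]
The entries of $\hat A$ lie in $[0,1]$, so $0\le\hat A\phi_y\le\|\phi_y\|_1$. The core inequality yields
\begin{equation}\label{eq:gy}
\osc g_y\le\|\phi_y\|_1/\lambda.
\end{equation}
Since $\sum_y\phi_y(x)=1+E_xT_W$, we have $\sum_y\pi\phi_y\ge1$ and $\sum_y\|\phi_y\|_1\le n+|S|t(S)$. Substituting $f_y=\phi_y+g_y$ in \eqref{eq:fy} gives
\[
\K(D)\le|W|-1+\sum_{y\in S}\phi_y(y)+\frac{n+|S|t(S)}\lambda.
\]
Part (a) follows because $\phi_y(y)\le t(S)$ for $y\in S$. Part (b) follows by letting $\lambda\to\infty$.

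For (c), Proposition~\ref{prop:standard}(i) shows that $f_v/\pi_v-f_u/\pi_u$ and $x\mapsto E_xT_u-E_xT_v$ have the same image under $I-P$. They therefore differ by a constant, and
\[
\Com(u,v)=\frac{f_u(u)-f_u(v)}{\pi_u}+\frac{f_v(v)-f_v(u)}{\pi_v}.
\]
For distinct $u,v\in W$, inequality \eqref{eq:gy} gives $|f_u(u)-f_u(v)-1|\le\|\phi_u\|_1/\lambda$. The numbers $\|\phi_y\|_1$, $y\in W$, are at least $1$ and sum to $n$. So at most $|S|$ of them exceed $2$. Excluding these vertices together with $S$ proves (c).
\end{proof}

\section{Bounds on Kemeny's constant for digraphs of diameter two}

A digraph has diameter at most two if every vertex can reach every other vertex along at most two arcs. In such a digraph the whole vertex set is a core.

\begin{lemma}\label{lem:diam}
If $D$ is a digraph of diameter at most two, then $V$ is an $\frac n{n+1}$-core of $D$.
\end{lemma}

\begin{proof}
Let $f$ be nonconstant, with its maximum at $u$. Put
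\[
\phi=f(u)-f,\qquad p=\max Lf,\qquad \tau=\frac1{n+1}\sum_x\phi(x).
\]
It is enough to prove $p\ge\tau$. Indeed, adding this inequality to the corresponding one for $-f$ gives $\osc Lf\ge\frac n{n+1}\osc f$. Suppose that $p<\tau$.

Split $\phi$ as $\psi+w$, where $\psi=\min\{\phi,\tau\}$. Put $b(x)=\sum_{y\in N(x)}w(y)$ and
\[
\sigma=\sum_xw(x)=\tau+\sum_x\bigl(\tau-\psi(x)\bigr),\qquad \Lambda=\sigma/\tau.
\]
If $\phi(x)<\tau$, the inequality $Lf(x)\le p$ reads
\begin{equation}\label{eq:drift}
b(x)+\sum_{y\in N(x)}\bigl(\psi(y)-\psi(x)\bigr)\le p.
\end{equation}
For such $x$ it follows that
\begin{equation}\label{eq:b}
b(x)\le\tau+\sum_{y\in N(x)}\bigl(\tau-\psi(y)\bigr)-d(x)\bigl(\tau-\psi(x)\bigr)
\le\sigma-d(x)\bigl(\tau-\psi(x)\bigr).
\end{equation}

Let $Y=\{x:\phi(x)<\tau,\ d(x)\le\Lambda\}$. Since $b(u)\ge0$ and $\psi(u)=0$, inequality \eqref{eq:b} shows that $u\in Y$. We claim that
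\begin{equation}\label{eq:outside}
\min\{\sigma,\,w(y)+b(y)\}\le\Lambda\psi(y)\qquad(y\notin Y).
\end{equation}
If $\phi(y)\ge\tau$, the right side equals $\sigma$. Otherwise $w(y)=0$ and $d(y)>\Lambda$, and \eqref{eq:b} gives $b(y)\le\Lambda\psi(y)$.

Let $x\in Y$. Since $w(x)=0$, the diameter assumption gives $\sigma\le\sum_{y\in N(x)}(w(y)+b(y))$. This remains true when each summand is truncated at $\sigma$. By \eqref{eq:outside},
\begin{equation}\label{eq:cover}
\sigma\le\sum_{y\in N(x)\cap Y}b(y)+\Lambda h(x),\qquad\text{where }\ h(x)=\sum_{y\in N(x)\setminus Y}\psi(y).
\end{equation}

We now average \eqref{eq:drift} and \eqref{eq:cover} over $Y$. Form a directed multigraph on $Y$ by keeping the arcs inside $Y$ and redirecting to $u$ every arc that leaves $Y$. Let $\mu$ be a stationary distribution of the continuous-time chain that crosses each of these arcs at rate $1$. Stationarity gives
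\[
\sum_{x\in Y}\mu(x)a(x,y)\le\mu(y)d(y)\le\Lambda\mu(y)\qquad(y\in Y).
\]
So the $\mu$-average of \eqref{eq:cover} yields $\sigma\le\Lambda\ip\mu{b+h}$. The mean drift of $\psi$ in the stationary chain is zero. As $\psi(u)=0$, this says that
\[
\sum_{x\in Y}\mu(x)\sum_{y\in N(x)}\bigl(\psi(y)-\psi(x)\bigr)=\ip\mu h.
\]
So the $\mu$-average of \eqref{eq:drift} yields $\ip\mu{b+h}\le p$. Hence $\sigma\le\Lambda p<\Lambda\tau=\sigma$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:diam}
Every digraph $D$ of order $n$ and diameter at most two satisfies $\K(D)\le2n$. The constant $2$ is best possible, even for graphs.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:diam} and Lemma~\ref{lem:core}(a), with $S=\varnothing$, give $\K(D)\le(n-1)+(n+1)$.

For sharpness, let $G$ be the windmill obtained by joining one vertex to $q$ disjoint copies of $K_q$, so that $n=q^2+1$. Functions that vanish at the center, are constant on each copy and sum to zero give the eigenvalue $1-1/q$ with multiplicity $q-1$. All eigenvalues are real, and $\sum_{i\ge2}\theta_i=-1$. By \eqref{eq:expand},
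\[
\K(G)\ge n-2+\frac{(q-1)^3}q=2n-O(\sqrt n).\qedhere
\]
\end{proof}

\section{Nordhaus--Gaddum bounds for Kemeny's constant}

We first find a large core in $D$ or $D^*$. The bounds on Kemeny's constant then reduce to controlling the few vertices outside it.

\subsection{The structure theorem}

When $V$ is not a core, there are two nearly stationary measures with disjoint supports.

\begin{lemma}\label{lem:measures}
If $V$ is not a $\lambda$-core of $D$, then there are probability measures $\mu_0,\mu_1$ with disjoint supports such that
\[
\sum_y(\mu_iL)_+(y)=\sum_y(\mu_iL)_-(y)\le\lambda\qquad(i=0,1).
\]
\end{lemma}

\begin{proof}
The Laplacian acts on functions modulo constants, a space normed by $\osc$. The dual space consists of the signed measures $\sigma$ of total mass zero, with norm $\sum_y\sigma_+(y)$, and the adjoint map is $\sigma\mapsto\sigma L$. A linear map of a finite-dimensional normed space and its adjoint have the same minimum norm on their unit spheres: both minima are zero if the map is singular, and both are the reciprocal of the norm of the inverse otherwise.

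Hence there is $\sigma=\mu_0-\mu_1$, with $\mu_0,\mu_1$ disjointly supported probability measures, such that $\sum(\sigma L)_+=\sum(\sigma L)_-\le\lambda$. Outside the support of $\mu_i$ we have $\mu_iL\le0$. On the support of $\mu_0$ we therefore have $\mu_0L=\sigma L+\mu_1L\le\sigma L$. Thus $(\mu_0L)_+\le(\sigma L)_+$ everywhere, and similarly $(\mu_1L)_+\le(\sigma L)_-$. Finally, $\mu_iL$ has total mass zero.
\end{proof}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:gap}
Let $m>0$, and suppose that all out-degrees in the weighted digraphs $D$ and $D^*$ are at least $m$. Then $V$ is a $10^{-4}m$-core of $D$ or of $D^*$.
\end{lemma}

\begin{proof}
Put $\epsilon=10^{-4}$ and suppose that the conclusion fails. We shall find a set on which both $D$ and $D^*$ are too dense.

Apply Lemma~\ref{lem:measures} with $\lambda=\epsilon m$ to obtain $\mu_0,\mu_1$ for $D$ and $\nu_0,\nu_1$ for $D^*$. Let $\mu=\mu_0+\mu_1$ and $\nu=\nu_0+\nu_1$. Choose a partition $V=F_0\cup F_1$ with $\mu_i$ supported on $F_i$. For $y\in F_i$, define
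\[
\rho(y)=\sum_x\mu_i(x)\bigl(1-a(x,y)\bigr),\qquad
\ell(y)=(\mu_{1-i}A)(y),\qquad
\xi(y)=(\mu_iL)(y).
\]
Then $\mu\le\rho\le1$, $0\le\ell\le1$, and
\begin{equation}\label{eq:balance}
(\mu A)(y)=1-\rho(y)+\ell(y),\qquad d(y)\mu(y)=1-\rho(y)+\xi(y).
\end{equation}
We also have $\ell=-\mu_{1-i}L$ on $F_i$. Lemma~\ref{lem:measures} and \eqref{eq:balance} therefore give
\begin{equation}\label{eq:small}
\sum_y\ell(y)\le2\epsilon m,\qquad\sum_y\xi_\pm(y)\le2\epsilon m,\qquad
\mu(y)\le\frac{1+\xi_+(y)}m.
\end{equation}
Define $F_0^*,F_1^*,\rho^*,\ell^*,\xi^*$ in the same way from $D^*$ and $\nu_0,\nu_1$. Each estimate below has a counterpart with the roles of $D$ and $D^*$ exchanged.

\medskip
\noindent\textbf{Step 1.} The functions $\rho$ and $\rho^*$ are small on average.

Multiplying $A+(A^*)^\top=J-I$ by $\mu$ on the left and by $\nu^\top$ on the right gives
\[
\ip\nu{\mu A}+\ip\mu{\nu A^*}=4-\ip\mu\nu.
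\]
By \eqref{eq:balance}, this is equivalent to
\[
\ip\nu\rho+\ip\mu{\rho^*}=\ip\mu\nu+\ip\nu\ell+\ip\mu{\ell^*}.
\]
By \eqref{eq:small}, $\ip\nu\ell\le\frac1m\sum_y(\ell(y)+\xi_+^*(y))\le4\epsilon$, and likewise $\ip\mu{\ell^*}\le4\epsilon$. Each term on the left is at least $\ip\mu\nu$. Hence
\[
\ip\nu\rho\le8\epsilon,\qquad\ip\mu{\rho^*}\le8\epsilon.
\]
Let $X=\{x:\rho^*(x)\le1/40\}$ and $Y=\{y:\rho(y)\le1/40\}$, and put $M=\max\{|X|,|Y|\}$. Markov's inequality gives
\[
\mu(V\setminus X)\le0.032,\qquad\nu(V\setminus Y)\le0.032.
\]
Moreover, $1.968\le\mu(X)\le|X|/m+2\epsilon$ by \eqref{eq:small}, so $M\ge m$.

\medskip
\noindent\textbf{Step 2.} The sets $X$ and $Y$ nearly coincide.

Summing $\mu L$ over $X$ compares the flow out of $X$ with the flow into $X$:
\begin{equation}\label{eq:flux}
\sum_{x\in X}\mu(x)a(x,V\setminus X)
=\sum_{x\notin X}\mu(x)a(x,X)+\sum_{x\in X}(\mu L)(x)
\le0.032M+2\epsilon m\le0.033M.
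\end{equation}
For $y\in Y\setminus X$, the first identity in \eqref{eq:balance} gives
\[
\sum_{x\in X}\mu(x)a(x,y)\ge0.975-0.032=0.943.
\]
By \eqref{eq:flux}, $|Y\setminus X|\le0.035M$. Symmetrically, $|X\setminus Y|\le0.035M$. Hence $|X\cap Y|\ge0.965M$.

\medskip
\noindent\textbf{Step 3.} Both measures are spread over $X\cap Y$.

For $y\in X\cap Y$, the second identity in \eqref{eq:balance} gives
\[
M\mu(y)\ge\mu(y)a(y,X)\ge0.975-\bigl[\xi_-(y)+\mu(y)a(y,V\setminus X)\bigr].
\]
By \eqref{eq:small} and \eqref{eq:flux}, the bracketed terms sum to at most $0.0332M$. Thus $\mu(y)<1/(2M)$ for at most $0.0332M/0.475<0.07M$ vertices of $X\cap Y$, and the same holds for $\nu$. So more than $M/2$ vertices of $X\cap Y$ have both $\mu(y)\ge1/(2M)$ and $\nu(y)\ge1/(2M)$.

Among these vertices, choose a set $Q$ with $|Q|>M/8$ that lies in one of the four cells $F_i\cap F_j^*$. On $Q$ we have $\mu=\mu_i$ and $\nu=\nu_j$. Since $a(Q,Q)+a^*(Q,Q)\le|Q|^2$, the definitions of $\rho$ and $\rho^*$ give
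\[
\frac{|Q|}{20}\ge\sum_{y\in Q}\bigl(\rho(y)+\rho^*(y)\bigr)
\ge\frac{2|Q|^2-a(Q,Q)-a^*(Q,Q)}{2M}
\ge\frac{|Q|^2}{2M}>\frac{|Q|}{16}.
\]
This contradiction proves the lemma.
\end{proof}

We now remove the degree assumption. For the rest of the paper, $c=10^{-6}$.

\begin{theorem}\label{thm:structure}
Let $D$ be a weighted digraph of order $n$, and let $0<k\le n$ be real. Then $D$ or $D^*$ has a $ck$-core that omits fewer than $k$ vertices.
\end{theorem}

\begin{proof}
Let $U=\{x:d^*(x)<k/4\}$ and $U'=\{x:d(x)<k/4\}$.

\medskip
\noindent\textbf{Case 1.} One of these sets, say $U$, has at least $2ck$ elements. Put $W=\{x:a^*(U,x)\le|U|/4\}$. Since $a^*(U,V)<k|U|/4$, fewer than $k$ vertices lie outside $W$. By Lemma~\ref{lem:doeblin}, $W$ is a $(|U|/2)$-core of $D$, and hence a $ck$-core.

\medskip
\noindent\textbf{Case 2.} Both sets have fewer than $2ck$ elements. Put $S=U\cup U'$ and $W=V\setminus S$. The weighted digraphs induced on $W$ by $D$ and $D^*$ are dual to each other, and their out-degrees are at least $k/4-4ck\ge k/5$. By Lemma~\ref{lem:gap}, $W$ is a $20ck$-core of one of them, say the one induced by $D$. Let $L'$ be its Laplacian.

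If $f:V\to\mathbb R$ attains its extremes in $W$, then $|Lf-L'(f|_W)|\le|S|\osc f$ on $W$. Therefore
\[
\osc_W(Lf)\ge(20ck-2|S|)\osc f\ge ck\osc f.\qedhere
\]
\end{proof}

The first consequence concerns individual pairs of vertices.

\begin{corollary}\label{cor:res}
Let $1\le k\le n$. If the weighted digraphs $D$ and $D^*$ are strongly connected, then in one of them
\[
\left|\frac{\Com(u,v)}{1/\pi_u+1/\pi_v}-1\right|\le\frac4{ck}
\]
for all distinct $u,v$ outside a set of fewer than $k$ vertices. For an arbitrary graph $G$, some $H\in\{G,\overline G\}$ satisfies
\[
\left|\frac{r_H(u,v)}{1/d_H(u)+1/d_H(v)}-1\right|\le\frac4{ck}
\]
for all distinct $u,v$ outside a set of fewer than $k$ vertices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:structure} with $k/2$, and then Lemma~\ref{lem:core}(c). This proves the first statement. In a graph $H$, testing with the indicator of a component shows that a core lies in a single component. It is also a core of that component, because a function on the component extends to $H$ by any constant in its range. Apply Lemma~\ref{lem:core}(c) and Proposition~\ref{prop:standard}(iii) to this component.
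\end{proof}

The second consequence extends the $\Omega(1/n)$ bound of Kim and Madras to digraphs. They also proved the lower bound $\alpha^4(1-\beta)^4/2^{13}$ for the larger gap when all degrees of a graph lie in $[\alpha n,\beta n]$~\cite{KM}. Our dependence on the degrees is linear.

\begin{corollary}
Let $m\ge0$ be the smallest out-degree in the weighted digraphs $D$ and $D^*$. Then one of the two walks satisfies $|1-\theta_i|\ge c\max\{m,1\}/(2n)$ for all $i\ge2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gap}, or by Theorem~\ref{thm:structure} with $k=1$, the set $V$ is a $\lambda$-core of one of them, where $\lambda=c\max\{m,1\}$. In particular, the eigenvalue $1$ is simple. Let $Pf=\theta f$ with $\theta\ne1$ and $f\neq0$, and let $R>0$ be the diameter of the range of $f$ in $\mathbb C$. Since $\pi f=0$, we have $|f|\le R$, and so $|Lf|\le n|1-\theta|R$. After multiplying $f$ by a unit complex number, its real part has oscillation $R$. The core inequality then gives $\lambda R\le2n|1-\theta|R$.
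\end{proof}

\subsection{The minimum bound}

\begin{theorem}\label{thm:min}
Uniformly over weighted digraphs $D$ of order $n$,
\[
\min\{\K(D),\K(D^*)\}\le(2+o(1))n.
\]
If $D$ is unweighted and $n$ is sufficiently large, the minimum is at most $2n-1$. The constant $2$ is best possible, even for graphs.
\end{theorem}

\begin{proof}
The windmills in Theorem~\ref{thm:diam} have disconnected complements, which proves sharpness. For the upper bounds, it suffices to show that every sequence of weighted digraphs with $n\to\infty$ has a subsequence along which they hold.

Apply Theorem~\ref{thm:structure} with $k=2/c$. After exchanging $D$ and $D^*$ where necessary, $D$ has a $2$-core $V\setminus S$ with $|S|<2/c$. Pass to a subsequence along which $S$ can be identified with a fixed set and, for $x,y\in S$, all of the numbers
\[
a(x,y),\qquad a(x,V\setminus S),\qquad a^*(x,V\setminus S)
\]
converge in $[0,\infty]$. For $H\in\{D,D^*\}$, call a nonempty set $Z\subseteq S$ a \emph{trap} of $H$ if $a_H(Z,V\setminus Z)\to0$.

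We claim that
\begin{equation}\label{eq:notrap}
t_H(Z)=O(1)\quad\text{whenever $Z\subseteq S$ contains no trap of $H$.}
\end{equation}
Call $x\in Z$ an exit if $a_H(x,V\setminus Z)$ has a nonzero limit. Every vertex of $Z$ can reach an exit along arcs inside $Z$ whose weights have positive limits, since otherwise the set it can reach would be a trap. A vertex that is not an exit has bounded out-degree, so each step of a shortest such path has probability bounded away from zero. From an exit $x$, the walk leaves $Z$ with probability at least $a_H(x,V\setminus Z)/(a_H(x,V\setminus Z)+|Z|)$. So the walk leaves $Z$ within $|Z|$ steps with probability bounded away from zero, which proves \eqref{eq:notrap}.

If there are no traps, Lemma~\ref{lem:core}(a) gives $\K(D)\le3n/2+O(1)$. Otherwise, choose $Z$ minimal under inclusion among all traps of $D$ and of $D^*$. Choose $H\in\{D,D^*\}$ so that $Z$ is a trap of $H^*$, and put $\eta=a_{H^*}(Z,V\setminus Z)=o(1)$.

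\medskip
\noindent\textbf{Case 1.} $|Z|=1$. By Lemma~\ref{lem:doeblin}, $V$ is a $(1-2\eta)$-core of $H$. Hence $\K(H)\le n-1+n/(1-2\eta)$. In the unweighted case $\eta$ is an integer, so it is eventually zero and $\K(H)\le2n-1$.

\medskip
\noindent\textbf{Case 2.} $|Z|\ge2$ and $Z$ is not a trap of $H$. By minimality and \eqref{eq:notrap}, $t_H(Z)=O(1)$. By Lemma~\ref{lem:doeblin}, $V\setminus Z$ is a $(2-2\eta)$-core of $H$. Lemma~\ref{lem:core}(a) gives $\K(H)\le(3/2+o(1))n$.

\medskip
\noindent\textbf{Case 3.} $|Z|\ge2$ and $Z$ is also a trap of $H$. Fix $z\in Z$ and consider the walk on $H$. By minimality, $t_H(Z\setminus\{z\})=O(1)$. No single vertex of $Z$ is a trap, so the out-degrees on $Z$ are bounded away from zero, and a step from $Z$ leaves $Z$ with probability $o(1)$. Thus each stay in $Z\setminus\{z\}$ has bounded mean length and ends at $z$ with probability $1-o(1)$. In particular, the expected total time in $Z$ before $T_z$ is $O(1)$ from any starting vertex.

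Now let $y\notin Z$. Every $x\notin Z$ has $a_H(x,Z)\ge2-\eta$ and $a_H(x,y)\le1$. So the walk from $y$ enters $Z$ before returning to $y$ with probability at least $(2-\eta)/(3-\eta)$. It therefore reaches $z$ before returning with probability at least $2/3-o(1)$, uniformly in $y$. The expected number of visits to $y$ before $T_z$ is at most $3/2+o(1)$, and Lemma~\ref{lem:core}(b) gives $\K(H)\le(3/2+o(1))n$.
\end{proof}

\subsection{Strongly connected pairs}

In a strongly connected unweighted digraph, a set of bounded size holds the walk for only bounded expected time. A set of about $\log n/\log\log n$ vertices can hold it for about $n$ steps, and this size governs the extremal value.

\begin{theorem}\label{thm:strong}
Over all digraphs $D$ of order $n$ such that $D$ and $D^*$ are strongly connected,
\[
\max_D\,\min\{\K(D),\K(D^*)\}=n+(1+o(1))\frac{n\log\log n}{\log n}.
\]
\end{theorem}

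\begin{proof}
\textbf{Upper bound.} Let $H\in\{D,D^*\}$, and let $S$ be a nonempty proper subset of $V$ with $s$ elements. Put
\[
U_H(S)=\{x\in S:N_H(x)\subseteq S\},\qquad u=|U_H(S)|.
\]
Strong connectivity gives $U_H(S)\ne S$. From a vertex of $S\setminus U_H(S)$, the walk leaves $S$ in one step with probability at least $1/s$. From a vertex of $U_H(S)$, it follows any prescribed arc with probability at least $1/s$. The first fact gives the left inequality in
\begin{equation}\label{eq:exit}
t_H(S)\le s\bigl(t_H(U_H(S))+1\bigr),\qquad t_H(S)\le(u+1)s^{u+1}\le s^{u+2}.
\end{equation}
For the right inequality, follow a shortest path to $S\setminus U_H(S)$ and then leave $S$. This takes at most $u+1$ steps and has probability at least $s^{-u-1}$.

Fix $0<\varepsilon<1$. Call $S$ \emph{slow} if $|S|<\log n$ and $t_H(S)\ge n^{1-\varepsilon}$ for some $H\in\{D,D^*\}$. If no set is slow, then Theorem~\ref{thm:structure} with $k=\log n$ and Lemma~\ref{lem:core}(a) give
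\[
\min\{\K(D),\K(D^*)\}\le n+O(n/\log n).
\]

Otherwise, take a minimal slow set $S$ and a digraph $H$ witnessing that it is slow. The right inequality in \eqref{eq:exit} gives
\[
u=|U_H(S)|\ge(1-\varepsilon)\frac{\log n}{\log\log n}-2.
\]
By Lemma~\ref{lem:doeblin}, $V\setminus S$ is a $u$-core of $H^*$. The proper subset $U_{H^*}(S)$ of $S$ is not slow. So the left inequality in \eqref{eq:exit}, applied to $H^*$, gives $t_{H^*}(S)\le(n^{1-\varepsilon}+1)\log n$. By Lemma~\ref{lem:core}(a),
\[
\K(H^*)\le n+\frac nu+O(n^{1-\varepsilon}\log^2n).
\]
Since $\varepsilon$ is arbitrary, the upper bound follows.

\medskip
\noindent\textbf{Lower bound.} Let $k$ be the least integer with $(k-3)!\ge n\log^2n$, so that $k\sim\log n/\log\log n$. Given a graph $\Gamma$ on a set $R$ of $n-k$ vertices, form $D_\Gamma$ by adding vertices $v_1,\dots,v_k$ and the arcs
\[
v_i\to v_{i+1},\qquad v_j\to v_i\ \ (j\ge i+2),\qquad v_k\to y,\qquad y\to v_i\ \ (i<k),
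\]
where $y$ ranges over $R$. A forward path with backward arcs is the usual way to produce factorially small stationary probabilities; compare~\cite{ACP}. The digraph $D_\Gamma$ is strongly connected. Every pair of vertices not contained in $R$ carries exactly one arc, so $(D_\Gamma)^*=D_{\overline\Gamma}$.

Let $q_i=\pi_{v_i}/d(v_i)$ be the stationary flow on each arc leaving $v_i$. For $i<k$, the only arc leaving $\{v_1,\dots,v_i\}$ is $v_i\to v_{i+1}$. Comparing inflow with outflow gives $(i-1)q_{i+1}\le q_i$ and $\pi(R)/n\le q_{k-1}$. Hence
\[
\pi(R)\le\frac n{(k-3)!}\le\frac1{\log^2n}.
\]
Every vertex other than $v_1,v_2$ has an arc to $v_1$, and the only out-neighbor of $v_2$ is $v_3$. Therefore $E_yT_{v_1}\le2n$ for all $y$. Let $P_R$ be the principal submatrix of $P$ on $R$. The entry $(I-P_R)^{-1}_{yy}$ is the expected number of visits to $y$ before leaving $R$, starting at $y$. By \eqref{eq:def} and Proposition~\ref{prop:standard}(ii),
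\begin{equation}\label{eq:lower}
\K(D_\Gamma)\ge\sum_{y\in R}\pi_y\bigl(\Com(v_1,y)-E_yT_{v_1}\bigr)
\ge\tr\,(I-P_R)^{-1}-\frac{2n}{\log^2n}.
\end{equation}

The matrix $P_R$ has trace zero and is similar to a symmetric matrix. Its eigenvalues lie in $(-1,1)$, and \eqref{eq:expand} gives
\[
\tr\,(I-P_R)^{-1}=|R|+\sum_\theta\frac{\theta^2}{1-\theta}.
\]
A component of $\Gamma$ with minimum degree $r$ has Perron eigenvalue $\theta\ge r/(r+k)$ in $P_R$. This eigenvalue contributes at least $1/(1-\theta)-2\ge r/k-1$ to the sum.

Take $\Gamma$ to be a disjoint union of $\lfloor\sqrt n\rfloor$ cliques whose orders differ by at most one. Its components contribute at least $n/k-O(\sqrt n)$ in total. The graph $\overline\Gamma$ has minimum degree $n-O(\sqrt n)$, so it also contributes at least $n/k-O(\sqrt n)$. By \eqref{eq:lower}, both $\K(D_\Gamma)$ and $\K(D_{\overline\Gamma})$ are at least $n+(1-o(1))n/k$.
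\end{proof}

\subsection{Tournaments}

The self-dual weighted digraphs are the \textit{weighted tournaments}, defined by $a(x,y)+a(y,x)=1$ for $x\ne y$. For them, the preceding results apply to $D$ itself. Self-duality also gives a direct argument, valid for every order.

\begin{theorem}\label{thm:tour}
Every weighted tournament $D$ of order $n$ satisfies $\K(D)\le3(n-1)/2$. For every even $n\geq4$, some unweighted tournament has $\K(D)\ge3n/2-5$.
\end{theorem}

\begin{proof}
Put $m_x=1+2d(x)$. Then $\sum_xm_x=n^2$ and $L+L^\top=\diag(m_x)-J$. Thus
\begin{equation}\label{eq:quad}
2f^\top Lf=\sum_xm_xf(x)^2\qquad\text{whenever }\sum_xf(x)=0.
\end{equation}
In particular, the kernel of $L$ consists of the constants, so $1$ is a simple eigenvalue of $P$.

Take the functions $f_y$ of \eqref{eq:fy} with $W=V$, and add constants so that each sums to zero. If $d(y)=0$, then $\pi$ is concentrated at $y$, so replacing $f_y$ by $0$ does not change the formula for $\K(D)$. Now $Lf_y-d(y)e_y$ is constant for every $y$. With $F=\sum_yf_y$, we have
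\[
\K(D)=\sum_yf_y(y)-\pi F.
\]
By \eqref{eq:quad}, $m_yf_y(y)^2\le2d(y)f_y(y)$, so $f_y(y)\le1-1/m_y$. The Cauchy--Schwarz inequality gives $\sum_y1/m_y\ge1$, and hence $\sum_yf_y(y)\le n-1$.

Since $LF-d$ is constant and $F$ sums to zero, \eqref{eq:quad} also gives $\sum_xm_xF(x)^2=\sum_xm_xF(x)$. Equivalently,
\[
\sum_xm_x\bigl(F(x)-\tfrac12\bigr)^2=\frac{n^2}4.
\]
As $m_x\ge1$, we obtain $F\ge-(n-1)/2$. This proves the upper bound.

For $n=2r+2$, take a regular tournament on $2r+1$ vertices and add a vertex that receives an arc from all of them. The eigenvalues of the walk are $1$, $r/(r+1)$, and $2r$ further numbers $\theta$ with real part $-1/(2r+2)$. Schur's inequality for the block on the regular tournament gives $\sum|\theta|^2\le(2r+1)r/(r+1)^2<2$. For these eigenvalues $|1-\theta|\ge1$, so \eqref{eq:expand} yields
\[
\K(D)\ge(r+1)+2r-1-2=\frac{3n}2-5.\qedhere
\]
\end{proof}

\section{Concluding remarks}

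Both linear bounds of Li, Sun and Yang hold for all digraphs, and in both the optimal leading constant is $2$. In the proofs, the core inequality replaces the electrical estimates. For diameter two it comes from averaging a covering inequality over a stationary measure. For a dual pair it comes from the identity $A+(A^*)^\top=J-I$, which prevents both walks from having two disjoint, nearly stationary measures.

Theorem~\ref{thm:min} is asymptotic, and we have not decided whether $\min\{\K(D),\K(D^*)\}\le2n$ for every $n$. The constant $c$ in Theorem~\ref{thm:structure} was not optimized. Is $V$ always a $\frac12$-core of $D$ or of $D^*$? The function $(0,\frac14,\frac34,1)$ on the self-complementary path $P_4$ shows that no larger constant is possible.

\end{document}
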